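# Ferromagnetism and Exact Interchain Correlations of Two t–J Chains at Finite Interchain Hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two t–J chains coupled by single-electron hopping are treated without decoupling spin from charge. For every density between quarter and half filling, the ground state is proved to be a saturated ferromagnet once the interchain hopping exceeds a finite, size-independent threshold and J is small. At strong interchain hopping these conditions are also necessary, up to constants. Near quarter filling we find the asymptotically exact phase boundary and equation of state. In the ferromagnet the interchain Green function and spin correlation function follow in closed form, with exponents independent of the couplings.

How a one-dimensional metal responds to hopping between chains remains largely open at strong coupling. Anderson proposed that spin-charge separation confines electrons to their chains [1]. Perturbative and renormalization-group treatments mostly find otherwise [2,3], but they are controlled only at weak interaction or above a crossover temperature. Zhang, Feng and Yu [4] studied two t–J chains with holes in only one band. After a mean-field decoupling they obtained interchain correlations with exponents independent of the hopping $t_\perp$. Controlled results on this model are few. Nagaoka's theorem covers one hole [5]. The closest result is due to Kohno [6], who proved ferromagnetism at $J=0$ above quarter filling, for finite clusters in the limit $t_\perp\to\infty$, by an argument related to Kubo's [7]. The spectrum is gapless, so that limit cannot simply be exchanged with the thermodynamic one. At finite $t_\perp$, the published evidence known to us is numerical [6,8,9].

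In this paper we treat finite $t_\perp$ in the thermodynamic limit. We use the squeezed spin chain of Ogata and Shiba [10] and Kohno's rung basis. The new step is an operator inequality: a singlet in the squeezed chain acts in part as a wall for the carriers, and each wall costs an energy independent of the system size.

With the intrachain hopping as the unit of energy, the Hamiltonian is

$$
\begin{aligned}
H={}&-\sum_{i,x,\sigma}(C^\dagger_{ix\sigma}C_{i,x+1,\sigma}+{\rm h.c.})-t_\perp\sum_{x,\sigma}(C^\dagger_{1x\sigma}C_{2x\sigma}+{\rm h.c.})\\
&+2J\sum_{i,x}\Big(\vec S_{ix}\cdot\vec S_{i,x+1}-\tfrac14 n_{ix}n_{i,x+1}\Big),
\end{aligned}\tag{1}
$$

with no double occupancy. It is the model of [4] with the customary density term included. There are $L$ rungs with open ends and $N=L+M$ electrons, where $M/L\to\nu\in(0,1)$. The doping is $\delta=(1-\nu)/2$. We set

$$J_*=J+1/t_\perp$$

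and assume $-1/(2t_\perp)\le J\le1$, so that $|J|\le J_*$. Negative $J$ is needed only to take a derivative. Below, $c$ and $C$ are positive absolute constants that may change from line to line. Subscripts indicate any dependence.

Let $e$ be the ground-state energy per rung as $L\to\infty$. Fully polarized electrons are free. For $t_\perp\ge2$ their lowest energy $E_F$ has the limit

$$e_F=-t_\perp(1-\nu)-\frac2\pi\sin\pi\nu$$

per rung. We prove three statements, in which $C_0$ is a suitable constant.

**(A)** *If $t_\perp\ge C_0/\nu^3$ and $|J|\le\nu^3\delta^3/C_0$, then for all large $L$ the ground state has spin $N/2$ and is unique up to spin rotations. The same holds for any number $w\ge2$ of chains side by side, with $1-\nu=2\delta$ holes per rung and $C_0$ depending on $w$.*

**(B)** *For two chains with $t_\perp\ge C_0$, we have $e<e_F$ if $J_*\ge C_0\nu^3$ or $J\ge C_0\delta^3$.*

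**(C)** *For two chains, let $J_*\to0$ with $y=\nu/\nu_c$ fixed, where*

$$\nu_c=\Big(\frac{3\ln2}{2\pi^2}\,J_*\Big)^{1/3}.\tag{2}$$

*Then*

$$\frac{e+t_\perp(1-\nu)+2\nu}{J_*\ln2}\to\Phi(y)=\begin{cases}\tfrac32y-1,&y\le1,\\ \tfrac12y^3,&y\ge1.\end{cases}\tag{3}$$

*For $y>1$ and small enough $J_*$, $e=e_F$ exactly. For $J\ge0$, the mean probability $q$ of a singlet on a chain bond tends to $\frac14\ln2\,\max(1-y,0)$.*

We begin with a single open chain of spinless fermions at chemical potential $\mu=-2\cos K$. Let $F(k)=2(\cos k-\cos K)$ for $0\le k<K$, and $F(k)=0$ for $k\ge K$. Define

$$G(\Lambda)=\sum_{l\ge1}F(\pi l/\Lambda),\qquad P(\nu)=\frac2\pi(\sin\pi\nu-\pi\nu\cos\pi\nu).$$

A chain of $\ell$ sites has grand-canonical ground energy $-G(\ell+1)$. Its pressure is $p=\pi^{-1}\int F=P(K/\pi)$. For $K\le\pi/2$ we have $cK^3\le p\le CK^3$, and

$$
\begin{gathered}
G(\Lambda)=p\Lambda-\tfrac12F(0)+O(1/\Lambda),\qquad 0\le G'(\Lambda)\le Cp,\\
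G(\Lambda)\le p\Lambda-\tfrac13F(0)\quad\text{if }G(\Lambda)>0 .
\end{gathered}\tag{4}
$$

The first relation is the trapezoidal rule, and the second follows by differentiating each term. For the third, write $K=(l+s)\pi/\Lambda$ with an integer $l\ge1$ and $0\le s<1$. Concavity of $F$ on $[0,K]$ gives

$$p\Lambda-G\ge\tfrac12F(0)-\tfrac12(1-s)F(\pi l/\Lambda).$$

Since $(1-\cos k)/k^2$ decreases, $F(\pi l/\Lambda)\le F(0)[1-(1+s)^{-2}]$. Finally, $(1-s)[1-(1+s)^{-2}]\le\frac13$ is equivalent to $(1-2s)^2+3s^3\ge0$.

We also need softer ends. Consider the one-particle form

$$\sum_{x<\ell}|\phi_x-\phi_{x+1}|^2+\lambda^{-1}(|\phi_1|^2+|\phi_\ell|^2)-(\mu+2)\sum_x|\phi_x|^2,\tag{5}$$

with a positive integer $\lambda$. The ordinary chain is the case $\lambda=1$. Extending $\phi$ linearly to zero over $\lambda$ steps at each end reproduces the first two terms and increases the norm. By the min-max principle, the many-body ground energy of (5) is at least $-G(\ell+2\lambda-1)$.

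Now put a potential $-\epsilon$, with $\epsilon\le\frac12$, on both end sites of an ordinary chain. The ground energy is concave in $\epsilon$, and $\epsilon=\frac12$ corresponds to $\lambda=2$. By (4), the potential lowers the energy by at most $C\epsilon p$.

These facts give the cost of walls. Cut a chain of $L$ sites at $r\ge1$ bonds, and put a small absolute potential $-\epsilon_0$ on the ends of every piece. For large $L$,

$$E_{\rm cut}\ge-G(L+1)+c\,\bar p\,r,\qquad \bar p=P\big(\min(K,\pi-K)/\pi\big).\tag{6}$$

To prove this for $K\le\pi/2$, let $u(\ell)=p\ell-G(\ell+1)$. By (4), $u(\ell)\ge\min\{p,\frac13F(0)-p\}$. The second entry vanishes at $K=0$, has derivative $(\frac23-\frac{2K}\pi)\sin K$, and is positive at $K=\pi/2$. Hence $u(\ell)\ge cp$ for all $\ell\ge1$. For pieces of lengths $\ell_i$,

$$E_{\rm cut}+G(L+1)\ge\sum_iu(\ell_i)-u(L)-C\epsilon_0p(r+1).$$

If $r<\sqrt L$, the longest piece cancels $u(L)$ up to $o(1)$, by (4). If $r\ge\sqrt L$, the bounded term $u(L)$ is negligible. This proves (6). For $K>\pi/2$, a particle-hole transformation gives the same bound with the potential acting on *vacant* end sites.

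We turn to the coupled chains. Order the sites rung by rung and number the electrons in that order. The Hilbert space becomes a product of spinless fermions $c_{ix}$ and a chain of $N$ spins. Let $U_j$ exchange spins $j$ and $j+1$, and let $Q_j=(1-U_j)/2$ be their singlet projector. Let $\Pi_j$ project the triple $j,j+1,j+2$ onto spin $\frac12$, so that $\Pi_j\le2(Q_j+Q_{j+1})$.

A hop across a rung leaves the spins unchanged. A hop along a chain passes one site in the ordering, and exchanges two consecutive spins if that site is occupied.

Introduce $B_x=(c_{1x}+c_{2x})/\sqrt2$ and $A_x=(c_{1x}-c_{2x})/\sqrt2$. A rung is *good* if its $B$ orbital is filled. It is then either singly occupied (b) or full (f). Otherwise it is *bad*, and is either empty (0) or holds one $A$ fermion (a). The interchain term equals $E_\perp+2t_\perp N_{\rm bad}$, where $E_\perp=t_\perp(M-L)$. The number of $A$ fermions is $N_A=M+N_{\rm bad}$.

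On two adjacent good rungs, whose first electron is $j$, the intrachain hopping has only the following matrix elements:

$$
\begin{array}{ll}
{\rm fb}\leftrightarrow{\rm bf}:&-T_j=-\tfrac12(U_j+U_{j+1}),\\[2pt]
{\rm fb}\to{\rm af},\ \ {\rm bf}\to{\rm fa}:&\pm\tfrac12(U_j-U_{j+1}),\\[2pt]
{\rm bb}\to0{\rm f},\ \ {\rm bb}\to{\rm f}0:&\pm Q_j .
\end{array}\tag{7}
$$

Indeed, with three electrons the hop on chain 1 carries $U_j$ and the hop on chain 2 carries $U_{j+1}$. With two electrons, two paths with opposite signs differ by $U_j$. The operator $T_j$ equals 1 on spin $\frac32$ and has eigenvalues $\pm\frac12$ on spin $\frac12$. The square of the second entry is $\frac34\Pi_j$. We call the first line of (7), summed over bonds between good rungs, $H_\infty$.

For large $t_\perp$ we claim that

$$H\ge E_\perp+H_\infty-W+\sqrt{t_\perp}\,N_{\rm bad},\tag{8}$$

$$W=J'\sum_{\rm bb}Q_j+\frac C{t_\perp}\Big(\sum_{\rm bf,fb}\Pi_j+\sum_{\rm bbf,fbb}Q_j\Big)+C|J|\sum_{\rm bf,fb,ff}\ \sum_jQ_j .$$

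Here $J'=J_*(1+C/\sqrt{t_\perp})$, and the sums run over occurrences of the indicated rung patterns. In the patterns bbf and fbb, $Q_j$ acts on the two b rungs. The inner sum in the last term runs over the consecutive spins in the pattern.

To derive (8), let $v$ be one of the transitions in the last two lines of (7), and let $\pi_v$ project onto its final pattern. For any positive $\vartheta$ commuting with $v$ and $\pi_v$,

$$v+v^\dagger\ge-\vartheta\pi_v-\vartheta^{-1}v^\dagger v .$$

Put $\theta=t_\perp-C\sqrt{t_\perp}$. Take $\vartheta=2\theta$ if $v$ creates an empty rung whose other neighbour is not f, and $\vartheta=\theta$ otherwise. Each bad rung is then charged at most $2\theta$. The terms $v^\dagger v/\vartheta$ give $Q_j/\theta$ on each bb pair, and the second term of $W$.

The exchange on a bond is $-2JX$, where $X\ge0$ is the sum of two singlet projectors. Let $g$ project onto both rungs being good, and let $\zeta=t_\perp^{-1/2}$. The Schwarz inequality gives

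$$\pm(X-gXg)\le\zeta\,gXg+C\zeta^{-1}(1-g).$$

On bb, $gXg=Q_j/2$, because the two electrons are on the same chain with probability $\frac12$. On the other good patterns it vanishes on symmetric spin states, so it is at most $C\sum_jQ_j$. All remaining terms, including hopping on bonds that touch a bad rung, cost at most $C\sqrt{t_\perp}N_{\rm bad}$. This proves (8).

Define $\beta_j=1$ if some pair of adjacent good rungs holds electrons $j$ and $j+1$ and includes a b rung, and $\beta_j=0$ otherwise. Then

$$W\le C|J|\sum_jQ_j+\frac C{t_\perp}\sum_j\beta_jQ_j .\tag{9}$$

We now show that singlets act as walls. Choose a parity, and let $j'$ be whichever of $j$ and $j+1$ has that parity. From the spectrum of $T_j$,

$$T_j=\tfrac14(1-Q_{j'})+\tfrac34T_j',\qquad\|T'_j\|\le1 .\tag{10}$$

Accordingly, $H_\infty=\frac14H_{\rm cut}+\frac34H'$. Nearest-neighbour hopping of the $A$ fermions carries no exchange signs. Replacing each spin-valued amplitude of a wave function by its norm, and restoring the missing bonds, can therefore only lower the energy of $H'$. Hence $H'-\mu N_A\ge-G(L+1)$.

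The operator $H_{\rm cut}$ commutes with the $B$ occupations and with all $Q_j$ of the chosen parity. Fix these, and let $S$ be the set of such $j$ with $Q_j=1$. A hop changes the rung of only the middle electron of its triple. It is forbidden if the triple contains $j$ and $j+1$ for some $j\in S$. These electrons therefore stay on their rungs, and we may fix their positions.

Every bond whose two rungs hold such a pair is then cut, as is every bond touching a bad rung. All other bonds carry ordinary spinless hopping. There are at least $|S|/3$ cuts. If $j\in S$ and $\beta_j=1$, the b rung in question is a vacant end site of a piece, and each end site arises in this way at most four times.

Apply (6) and average over the two parities. We obtain

$$H_\infty-\mu N_A\ge-G(L+1)+c\,\bar p\sum_jQ_j+c\,\chi\sum_j\beta_jQ_j,\tag{11}$$

where $\chi=1$ for $K>\pi/2$ and $\chi=0$ otherwise.

Choose $K=\pi(M+\frac12)/(L+1)$, so that $E_F=E_\perp+\mu M-G(L+1)$. For large $L$ we have $\bar p\ge c\min(\nu,\delta)^3$. Under the hypotheses of (A), Eqs. (8), (9) and (11) give

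$$H-E_F\ge c\min(\nu,\delta)^3\sum_jQ_j+N_{\rm bad}.\tag{12}$$

Every ground state is thus annihilated by all $Q_j$ and has spin $N/2$. The polarized free-fermion ground state is nondegenerate, which proves (A) for two chains.

For $w$ chains, each rung is an open chain of $w$ sites, and its hopping again leaves the spins unchanged. Let $A$ be its highest orbital, with amplitudes $u_i\ne0$. Call the rung good if all its other orbitals are filled. A bad rung costs at least $c_wt_\perp$.

Transitions from good to bad rungs need a hole on the bond, and they vanish on symmetric spin states. So (8) holds with some $W$ obeying (9). The hopping of a hole between good rungs carries

$$T=\sum_{i=1}^wu_i^2\,V_i,$$

where $V_i$ cyclically shifts spins $i,\dots,i+w-1$ of the $2w-1$ spins on the bond.

If $\|T\phi\|=\|\phi\|$, all the vectors $V_i\phi$ coincide. Then $\phi$ is invariant under the three-cycles $V_i^{-1}V_{i+1}=(i,\,i+1,\,i+w)$. Three spins $\frac12$ that are invariant under a three-cycle are fully symmetric, and these triples link all $2w-1$ spins. Hence $\|T\|<1$ on the complement of the symmetric subspace.

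Equation (10) therefore holds with a small positive weight in place of $\frac14$, and with the product of all factors $1-Q_{j'}$ of the chosen parity on the bond. A hop still changes the rung of only the middle electron. The derivation of (11) and (12) is unchanged, apart from constants depending on $w$. This completes (A).

For the converse we use the phase-separation construction of [11]. We need the known result that the largest mean of $Q_j$ on the infinite spin chain is $\ln2$ [12]. At $\nu=1$ it gives $e(1)=-4J\ln2$ for $J\ge0$.

At $\nu=0$, let $\phi$ have every rung in state b, with the spins in the Heisenberg ground state. Let $V$ be the sum of the good-to-bad transitions in (7), and take the trial state

$$\exp\big[(V^\dagger-V)/2t_\perp\big]\,\phi .$$

Expand its energy in nested commutators of these local operators. Since $\|V\phi\|^2=2\sum_j\langle Q_j\rangle$, the result is

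$$E_\perp-J\sum_j\langle Q_j\rangle-\frac{\|V\phi\|^2}{2t_\perp}+O(LJ_*/t_\perp).$$

Therefore

$$e(0)\le-t_\perp-J_*(\ln2-C/t_\perp).\tag{13}$$

Now replace a small fraction of the ferromagnet by one of these two insulators, at fixed electron number. To first order, the energy changes per converted rung by $P(\nu)+t_\perp+e(0)$ or by $P(1-\nu)+e(1)$, respectively. Thus $e<e_F$ if

$$J_*(\ln2-C/t_\perp)>P(\nu)\qquad\text{or}\qquad4J\ln2>P(1-\nu).\tag{14}$$

Since $P(\nu)\le\frac23\pi^2\nu^3$, statement (B) follows.

To locate the boundary exactly, we must recover the full pressure, of which (10) keeps only a fraction. Consider a stretch of $\ell$ consecutive good rungs. Let $d_j=1$ if electrons $j$ and $j+1$ share a rung, and $d_j=0$ otherwise. Put $D_j=\sum_{|i-j|\le2}d_i$. We claim that for each integer $R\ge16$ and all $K\le K_R$, with $K_R>0$,

$$H_\infty-\mu N_A\ge-p\ell+\Big(1-\frac1R\Big)\frac p{\ln2}\sum_jQ_j+c_R\sum_jD_jQ_j-C_R\tag{15}$$

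on this stretch.

Let $m_j$ project onto the triple $j,j+1,j+2$ forming a pattern bf or fb, and let $\xi_j$ interchange these two patterns. Set $h_j=m_j-\xi_j$, so that $0\le h_j\le2m_j$. Then

$$H_\infty+2N_A=\sum_j(m_j-\xi_jT_j)+2\sum_jd_jd_{j+2}+A_1^\dagger A_1+A_\ell^\dagger A_\ell .$$

On the range of $\Pi_j$ we have $m_j-\xi_jT_j\ge m_j/2$. Consequently

$$m_j-\xi_jT_j\ge\frac2R\,h_j+\Big(1-\frac2R\Big)\Big[h_j(1-\Pi_j)+\tfrac14m_j\Pi_j\Big].\tag{16}$$

Divide the spins into consecutive blocks of length $R$, with any one of the $R$ possible offsets. Define $\tilde H$ from $H_\infty+2N_A$ by using the square bracket in (16) for triples inside a block, and $h_j$ for triples that straddle two blocks. Each triple straddles for exactly two offsets. So $H_\infty+2N_A$ is at least the average of $\tilde H$ over the offsets. In the two incomplete end blocks we use $h_j$ throughout and omit the $Q_j$ terms, at a cost of at most $CR$.

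The operator $\tilde H$ conserves the total spin of every block. Call a block a *defect* if its spin is not maximal, and fix the set of defects. Inside any other block, $Q_j=\Pi_j=0$. Inside a defect, the square bracket is at least $h_j/16+m_j\Pi_j/8$, and

$$\sum_j\Pi_j\ge c_R,\qquad\sum_jQ_j\le R\ln2 .\tag{17}$$

The first bound holds because the common kernel of the $\Pi_j$ is the symmetric subspace. The second follows from [12] by placing copies of a block state side by side.

For a defect $\Gamma$, let $Y_\Gamma$ be the sum of all terms $h_j$ and $d_jd_{j+2}$ that involve one of its electrons. Let $N_\Gamma$ count the f rungs that hold such an electron or adjoin a rung that does. Each of these f rungs belongs to a pattern bf, fb or ff involving an electron of $\Gamma$. So $N_\Gamma$ is bounded by the sum of the corresponding $m_j$ and $2d_jd_{j+2}$.

The inequality $|\phi_1|^2\le2|\phi_1-\phi_2|^2+2|\phi_2|^2$, applied to the two patterns of a triple, gives

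$$m_j\le2h_j+3m_{j+1}+3d_{j+1}d_{j+3},$$

together with its mirror image. Iterating yields $N_\Gamma\le C_R(Y_\Gamma+m_i)$ for every triple $i$ inside $\Gamma$. Multiply by $\Pi_i$, sum over $i$, and use (17):

$$N_\Gamma\le C_R\Big(Y_\Gamma+\sum_im_i\Pi_i\Big).$$

Each term of $\tilde H$ touches at most two blocks. The bond terms involving defect electrons therefore sum to at least $\gamma\sum_\Gamma N_\Gamma$, where $\gamma=\gamma(R)>0$.

After this replacement, the rungs holding defect electrons are frozen, and the runs of rungs between them contain free fermions. One quarter of $\gamma\sum N_\Gamma$ supplies the end potentials in (5), with $\lambda$ depending only on $R$. Take $K$ so small that $2\lambda p\le F(0)/3$. By (4), a run of length $\ell'$ then has energy at least $-p\ell'$.

With $n_d$ defects there are at least $Rn_d-\sum N_\Gamma$ frozen rungs. Each frozen f rung contributes the chemical-potential term $-F(0)$. For small $K$, a second quarter of $\gamma\sum N_\Gamma$ pays for both of these corrections. Hence

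$$\tilde H-(\mu+2)N_A\ge-p\ell+pRn_d+\frac\gamma2\sum_\Gamma N_\Gamma .$$

Inside a defect, $\sum_jD_jQ_j\le5N_\Gamma$ and $\sum_jQ_j\le R\ln2$. Each pair of consecutive spins lies inside a block for $R-1$ of the $R$ offsets. Averaging over the offsets proves (15).

Within the good stretches, $W\le J'\sum Q_j+CJ_*\sum D_jQ_j$. There are at most $N_{\rm bad}+1$ maximal stretches. For small $J_*$, Eqs. (8) and (15) therefore give

$$H\ge E_\perp+\mu M-pL+\Big[\Big(1-\frac1R\Big)\frac p{\ln2}-J'\Big]{\sum_j}'Q_j+N_{\rm bad}-C_R,\tag{18}$$

where the prime restricts the sum to pairs inside a stretch.

For $y>1$, take $K=\pi M/L$. Then $p=y^3J_*\ln2\,(1+o(1))$, so the square bracket in (18) is positive for large $R$ and small $J_*$. Also $E_F=E_\perp+\mu M-pL+O(1)$. Thus $e=e_F$, and both $\langle\sum Q_j\rangle$ and $\langle N_{\rm bad}\rangle$ stay bounded as $L\to\infty$. Expanding $e_F$ gives $\Phi=y^3/2$.

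For $y\le1$, take $K=\pi y'\nu_c$ with $y'>1$. Equation (18) bounds the left side of (3) from below by $\frac32y'^2y-y'^3+o(1)$, and we let $y'\downarrow1$. The matching upper bound comes from a mixture of the insulator (13) and a ferromagnet with $\nu=\nu_c$, the latter occupying a fraction $y$ of the rungs.

Finally, $e$ is concave in $J$, and $-4q$ lies between its one-sided derivatives. Vary $J$ by at most $J_*/4$, keeping $\nu$ and $t_\perp$ fixed. The limit (3) is differentiable, so these derivatives converge to

$$\ln2\,\big[\Phi(y)-\tfrac13y\Phi'(y)\big]=-\ln2\,\max(1-y,0).$$

This completes (C).

The interchain correlation functions now follow. Under (A), choose the ground state polarized along $\uparrow$. Its $B$ band is full, and its $A$ band is filled for $|k|<\pi\nu$. Removing an $\uparrow$ electron leaves the system polarized, so in the bulk, at real time $\tau$,

$$\langle C^\dagger_{1,x+r,\uparrow}(\tau)C_{2,x,\uparrow}(0)\rangle=\frac12\Big[e^{-it_\perp\tau}\!\int_{-\pi}^{\pi}-\;e^{it_\perp\tau}\!\int_{-\pi\nu}^{\pi\nu}\Big]\frac{dk}{2\pi}\,e^{-ikr-2i\tau\cos k}.\tag{19}$$

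For $r\neq0$, every state of the ground multiplet has

$$\sum_\sigma\langle C^\dagger_{1,x+r,\sigma}C_{2,x,\sigma}\rangle=-\frac{\sin\pi\nu r}{2\pi r},\tag{20}$$

$$\langle\vec S_{1,x+r}\cdot\vec S_{2,x}\rangle=\frac{(1-\delta)^2}4-\frac{\sin^2(2\pi\delta r)}{16\pi^2r^2}.\tag{21}$$

At $r=0$ the Green function in (20) equals $\delta$.

Averaged over $x$, Eqs. (20) and (21) also hold for $y>1$ in (C). There the total number of singlets is bounded, so local spin permutations act as the identity in the limit. The energy of the spinless fermions is then within $O(1)$ of $E_F$, which forces their limiting state to be the Fermi sea.

In summary, the ground state of two strongly coupled t–J chains with small $J$ is determined at every density between quarter and half filling. Two conclusions of [4] hold exactly in the ferromagnetic region: (i) the electrons are not confined, and (ii) the interchain exponents do not depend on $t_\perp$. The results differ from earlier ones in three respects.

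(i) The equal-time Green function decays as $r^{-1}$ rather than as the $r^{-25/32}$ of [4]. The spin correlation function approaches a positive constant as $r^{-2}$ rather than decaying to zero as $r^{-5/8}$.

(ii) Kohno's theorem extends to finite $t_\perp$, nonzero $J$, infinite length and any number of chains. For two chains at large $t_\perp$, (A) and (B) fix the ferromagnetic region up to constants.

(iii) Near quarter filling the boundary is (2). Below it, the equation of state and the singlet density are, to leading order, those of a ferromagnetic metal coexisting with a Heisenberg insulator.

The constant $C_0$ is not evaluated, and the proofs do not reach $t_\perp$ comparable to the intrachain hopping. Extrapolated to $t_\perp=1$ and $J=0$, Eq. (2) gives the critical density $(1+\nu_c)/2\approx0.74$. The published numerical values are $0.78$–$0.80$ [6,8,9].
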